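\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Br}{Bar}

\title[Higher brackets on an arbitrary resolution]{Higher Brackets on the Hochschild Cochains of an Arbitrary Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
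Negron and Witherspoon expressed the Gerstenhaber bracket on certain bimodule resolutions $K$ of an algebra $A$ through a diagonal map and a homotopy. We show that two such maps exist on every resolution, over any commutative ring, and that they give the whole $E_2$-structure of the Hochschild complex on $\Hom_{A^e}(K,A)$ by universal formulas. In particular, their bracket is the binary operation of an explicit $L_\infty$-algebra quasi-isomorphic to Gerstenhaber's dg Lie algebra. We obtain formulas for restricted $p$th powers, and a Maurer--Cartan equation on $K$ that is valid in every characteristic. Examples of Koszul algebras show that none of the higher brackets can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild complex of an algebra $A$ carries more information than its cohomology. Gerstenhaber's bracket \cite{G} makes it a dg Lie algebra whose Maurer--Cartan elements are the deformations of $A$. The bracket comes from a family of brace operations \cite{GV,GJ}. These give restricted $p$th powers in characteristic $p$ \cite{BR,T}, and they make the complex an $E_2$-algebra, as Deligne conjectured \cite{KaS,KS}. All of this structure is written on the bar resolution, while computations are usually made on a smaller bimodule resolution $K$.

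For the bracket on cohomology, this difficulty has been overcome. Negron and Witherspoon \cite{NW} defined a $\phi$-bracket on $\Hom_{A^e}(K,A)$ from a diagonal map $\Delta:K\to K\ot_AK$ and a homotopy $\phi:K\ot_AK\to K$. Their main theorem says that it induces the Gerstenhaber bracket when $K$ embeds in the bar resolution as a split subcomplex compatibly with $\Delta$. Volkov \cite{V} treated all resolutions by adding a correction term, and noticed that the term is unnecessary if $\Delta$ is counital. Negron, Volkov and Witherspoon \cite{NVW} then realized the bracket as a commutator of $A_\infty$-coderivations of $K$; see also \cite{VW}.

Less is known at the cochain level. Lowen and Van den Bergh \cite{LVdB} put a $B_\infty$-structure on the much larger complex $\prod_n\Hom_{A^e}(K,K^{\ot_An})$. They compared it with the Hochschild complex when $K$ is a strictly coassociative, counital coalgebra. On $\Hom_{A^e}(K,A)$ itself, higher operations exist for formal reasons, by homotopy transfer from the bar resolution. This has been worked out for monomial algebras \cite{RR}, reduction systems \cite{BW} and skew-gentle algebras \cite{LLM}. However, it requires chain maps to and from the bar resolution, which the $\phi$-bracket was designed to avoid.

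We show that $\Delta$ and $\phi$ already determine all the higher operations. After recalling some standard material in Section~\ref{sec:braces}, we prove in Section~\ref{sec:other} that a counital $\Delta$ always exists. We then use $\Delta$ and $\phi$ to build a brace algebra, together with an explicit contraction of it onto $\Hom_{A^e}(K,A)$. We connect this brace algebra to the Hochschild complex by strict morphisms, with no coassociativity assumption. The outcome is our main result, Theorem~\ref{main}: for every algebra over a commutative ring and every resolution, universal composites of $\Delta$ and $\phi$ make $\Hom_{A^e}(K,A)$ an $E_2$-algebra equivalent to the Hochschild complex. Its binary bracket is exactly the $\phi$-bracket. The bar resolution enters the proof, but none of the formulas.

Two consequences are a formula for restricted $p$th powers on any resolution (Corollary~\ref{power}) and an equation on $K$ that governs the deformations of $A$ in any characteristic (Section~\ref{sec:def}). We illustrate the first on a polynomial ring in Section~\ref{sec:poly}. One might hope for a strict dg Lie structure on $\Hom_{A^e}(K,A)$, or at least for a bound on the arities that are needed. Section~\ref{sec:sharp} shows that both hopes fail, already for Koszul resolutions of finite dimensional algebras.

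\section{Braces on the Hochschild complex}\label{sec:braces}

Throughout, $k$ is a commutative ring, $A$ is a $k$-algebra, and $A^e=A\ot_kA^{op}$. For bimodules and their maps, an unadorned $\ot$ means $\ot_A$. Complexes are graded cohomologically, so the term $K_n$ of a resolution has degree $-n$. We use the Koszul sign rule and write $\partial F=dF-(-1)^{|F|}Fd$.

\subsection{Brace algebras}

Let $TX$ be the tensor coalgebra over $k$ of a graded $k$-module $X$. We write its words as $x_1|\cdots|x_r$, and let $\pr:TX\to X$ be the projection. A \emph{brace algebra} structure on $X$ is a dg bialgebra structure on $TX$, with unit the empty word, such that $\pr(w\cdot w')=0$ whenever $w$ has length at least $2$. It is determined by the operations
\[
x\{y_1,\dots,y_r\}=\pr\big(x\cdot(y_1|\cdots|y_r)\big),\qquad m_r(x_1,\dots,x_r)=\pr d(x_1|\cdots|x_r).
\]
Morphisms preserve these operations strictly. With the differential $D=m_1$ and the bracket $[x,y]=x\{y\}-(-1)^{|x||y|}y\{x\}$, which is the commutator in $TX$, a brace algebra is a dg Lie algebra. We use two known facts.

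\begin{enumerate}
\item[(B1)] Let $\E$ be a graded nonsymmetric operad. On $\prod_{n\ge0}\E(n)$, let $x\{y_1,\dots,y_r\}$ be the sum of all order preserving insertions of the $y_i$ into $x$. Suppose $\delta\in\prod_{n\ge1}\E(n)$ has degree $1$ and $\delta\{\delta\}=0$. Then $D=[\delta,-]$ and $m_r=\delta\{-,\dots,-\}$, for $r\ge2$, make this product a brace algebra \cite{GV,GJ}.
\item[(B2)] Brace algebras are the algebras over (a suspension of) the minimal operad $M$ of \cite{KS}. It has $M(0)=0$ and $M(1)=k$, and each $M(n)$ is a bounded complex of free $k\Sigma_n$-modules with a basis of planar trees. Over $\mathbb Z$, it is the operad of cellular chains of a cell model for the little discs operad \cite[Main Theorem]{KaS}.
\end{enumerate}

By an \emph{$E_2$-algebra} we mean an algebra over the bar--cobar resolution $\Omega\Br M$ of $M$. The dg Lie structure above gives every $E_2$-algebra an underlying $L_\infty$-algebra.

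The \emph{Hochschild complex} $C(A)$ is the brace algebra (B1) of the endomorphism operad of $A[1]$, with $\delta$ the multiplication $m$. Thus an $n$-cochain has degree $n-1$, and $f\{g\}$ is Gerstenhaber's circle product. If $B$ is the bar resolution, then $C(A)=\Hom_{A^e}(B,A)[1]$ with $Df=(-1)^{|f|}fd_B$. Its cohomology is $\HH(A)[1]$.

The following operation is the restricted $p$th power; see \cite{BR,T}.

\begin{lemma}\label{ppower}
Suppose $pk=0$ for a prime $p$. Let $x$ be a cocycle in a brace algebra, of even degree if $p>2$. Then $x^{[p]}=(\cdots(x\{x\})\cdots)\{x\}$, with $p$ copies of $x$, is a cocycle whose class depends only on the class of $x$.
\end{lemma}
\begin{proof}
In $TX$ the element $x^p$ is closed and primitive, so it equals its projection $x^{[p]}$. Suppose $x'-x=Dz$. We may work in the free brace algebra on the complex with basis $x,x',z$. Sending $x'$ to $x$ and $z$ to $0$ gives a homotopy equivalence of this complex with $kx$. Since $M(n)$ is bounded and $\Sigma_n$-free, the induced map of free brace algebras is a quasi-isomorphism. It kills the cocycle $x'^{[p]}-x^{[p]}$, which is therefore a coboundary.
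\end{proof}

\subsection{Homotopy transfer}

The next two lemmas are standard. We include proofs because we work over a ring and impose no side conditions on homotopies.

\begin{lemma}\label{perturb}
Let $J=\prod_{n\ge0}J_n$ have a differential $D=\partial+D'$, where $\partial$ preserves $n$ and $D'$ raises $n$. Suppose $h$ preserves $n$ and $\partial h+h\partial=1$. Then $H=\sum_{a\ge0}(-hD')^ah$ satisfies $DH+HD=1$.
\end{lemma}
\begin{proof}
We have $H=(1+hD')^{-1}h=h(1+D'h)^{-1}$ and $DD'+D'D=D'^2$. So
\begin{align*}
(1+hD')(DH+HD)(1+D'h)&=(1+hD')Dh+hD(1+D'h)\\
&=(1+hD')(1+D'h).\qedhere
\end{align*}
\end{proof}

Let $\C$ be a dg cooperad with $\C(0)=0$ and $\C(1)=k$. We follow \cite[Chapter 10]{LV}. An $\Omega\C$-algebra structure on a complex $X$ is a degree $1$ family $\alpha$ of equivariant maps $\C(n)\to\Hom_k(X^{\ot_kn},X)$, for $n\ge2$, with $\partial\alpha+\alpha\star\alpha=0$. An \emph{$\infty$-morphism} $(V,\beta)\rightsquigarrow(X,\alpha)$ is a degree $0$ family $I$ of equivariant maps $\C(n)\to\Hom_k(V^{\ot_kn},X)$, for $n\ge1$, with
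\[
\partial I=I\star\beta-\alpha\circledcirc I .
\]
Here $I\star\beta$ decomposes an element of $\C$ along trees with two vertices, and puts $I$ at the root and $\beta$ at the other vertex. The product $\alpha\circledcirc I$ decomposes along trees with two levels, and puts $\alpha$ at the root and $I$ at all upper vertices. These are finite sums over subsets and partitions of the inputs, so no denominators occur.

\begin{lemma}\label{transfer}
Let $(X,\alpha)$ be an $\Omega\C$-algebra. Let $\iota:V\to X$ and $\pi:X\to V$ be chain maps with $1-\iota\pi=DH+HD$. Define, by recursion on the arity,
\[
Z=\alpha\circledcirc I,\qquad \beta=\pi Z,\qquad I=\iota-HZ .
\]
Then $(V,\beta)$ is an $\Omega\C$-algebra and $I$ is an $\infty$-morphism.
\end{lemma}
\begin{proof}
Write $\alpha\circledcirc(I;L)$ for the sum of the terms obtained from $\alpha\circledcirc I$ by replacing one $I$ with $L$. Coassociativity gives $(\alpha\star\alpha)\circledcirc I=\alpha\circledcirc(I;Z)$ and $Z\star\beta=\alpha\circledcirc(I;I\star\beta)$. Assume that $\partial I=I\star\beta-Z$ in arities less than $n$. Then in arity $n$,
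\[
\partial Z=-(\alpha\star\alpha)\circledcirc I-\alpha\circledcirc(I;\partial I)=-Z\star\beta .
\]
Applying $\pi$ gives $\partial\beta=-\beta\star\beta$. Moreover $\partial I=-(1-\iota\pi)Z+H\partial Z=I\star\beta-Z$.
\end{proof}

\section{Higher brackets on other cochain complexes}\label{sec:other}

\subsection{Two maps on the bimodule resolution $K\to A$}

By a \emph{resolution} we mean a complex $K=(K_n)_{n\ge0}$ of bimodules with a bimodule chain map $\mu:K\to A$, subject to two conditions. Each $K_n$ is a direct summand of a bimodule $A\ot_kU\ot_kA$, and $\mu$ is a homotopy equivalence over $k$. The bar resolution is an example. If $A$ is projective over $k$, and in particular if $k$ is a field, then so is every projective bimodule resolution.

Put $N=\ker\mu$. The usual comparison arguments give the following.
\begin{enumerate}
\item[(R1)] If a complex $Y$ of bimodules is contractible over $k$, then $\Hom_{A^e}(K,Y)$ is acyclic. A map of resolutions over $A$ is a homotopy equivalence.
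\item[(R2)] As a complex of right $A$-modules, $K\cong N\oplus A$ with $N$ contractible. The same holds for left modules. Hence the tensor product of two resolutions is a resolution.
\end{enumerate}

\begin{lemma}\label{exist}
Every resolution has bimodule maps $\Delta:K\to K\ot K$ of degree $0$ and $\phi:K\ot K\to K$ of degree $-1$ such that
\begin{equation}\label{data}
\partial\Delta=0,\quad(\mu\ot1)\Delta=1=(1\ot\mu)\Delta,\quad\partial\phi=\mu\ot1-1\ot\mu,\quad\mu\phi=0 .
\end{equation}
\end{lemma}
\begin{proof}
The chain map $\mu\ot1-1\ot\mu$ takes values in $N$, so (R1) and (R2) give $\phi$. Next consider the exact sequences
\[
0\to N\ot K\to K\ot K\xrightarrow{\mu\ot1}K\to0,\qquad 0\to N\ot N\to N\ot K\xrightarrow{1\ot\mu}N\to0 .
\]
By (R2) they split over $k$, and their left terms are contractible over $k$. Thus $\Hom_{A^e}(K,-)$ takes each surjection to a surjective quasi-isomorphism, which is then surjective on cocycles. Use the first sequence to lift $1_K$ to a chain map $\Delta'$. The chain map $1-(1\ot\mu)\Delta'$ takes values in $N$, so the second sequence lifts it to a chain map $\Delta'':K\to N\ot K$. Put $\Delta=\Delta'+\Delta''$.
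\end{proof}

From now on we fix any $\Delta$ and $\phi$ satisfying \eqref{data}. These identities hold under the hypotheses (a)--(c) of \cite{NW}, since the diagonal map of $B$ is counital. For cochains $f$ on $K_n$ and $g$ on $K_{n'}$, the $\phi$-operations of \cite{NW} are
\[
f\circ_\phi g=f\phi(1\ot g\ot1)(\Delta\ot1)\Delta,\qquad[f,g]_\phi=f\circ_\phi g-(-1)^{(n-1)(n'-1)}g\circ_\phi f .
\]

\subsection{The brace algebra of $K$}\label{sec:X}

A shift will absorb most signs. Let $P=K[-1]$, and let $s:K\to P$ be the identity map, which has degree $1$. Put
\[
\delta_1=d_P=-sds^{-1},\quad\delta_2=(s\ot s)\Delta s^{-1},\quad\ep=\mu s^{-1},\quad\varphi=s\phi(s^{-1}\ot s^{-1}).
\]
These maps have degrees $1,1,-1,-2$. The identities \eqref{data} become
\begin{equation}\label{shifted}
\begin{gathered}
\partial\delta_2=0,\qquad(\ep\ot1)\delta_2=1,\qquad(1\ot\ep)\delta_2=-1,\\
\partial\varphi=\ep\ot1+1\ot\ep,\qquad\ep\varphi=0 .
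\end{gathered}
\end{equation}
Let $V=\Hom_{A^e}(P,A)$. We identify it with $\Hom_{A^e}(K,A)[1]$ by composing with $s$. A cochain $f$ on $K_n$ then has degree $n-1$, and $\partial f=(-1)^{|f|}fd$.

As in \cite{LVdB,NVW}, put $\E(n)=\Hom_{A^e}(P,P^{\ot n})$, so that $\E(0)=V$. We call $n$ the \emph{arity}, and write $F_n$ for the components of $F\in\prod_n\E(n)$. Let $\wt F=\sum1^{\ot a}\ot F\ot1^{\ot b}$ be the derivation of $\prod_nP^{\ot n}$ that extends $F$. We make $\E$ a graded operad, with unit $-1_P$, by setting
\[
F\circ_iG=-(-1)^{|F||G|}(1^{\ot n-i}\ot G\ot1^{\ot i-1})F\qquad(F\in\E(n)).
\]
This is the coendomorphism operad, with outputs numbered from the right and with compositions rescaled by $-1$. Thus
\[
F\{G\}=-(-1)^{|F||G|}\wt GF,\qquad[F,G]=\wt FG-(-1)^{|F||G|}\wt GF,\qquad[\delta_1,F]=\partial F .
\]

Call $F\in\E(n)$ \emph{normalized} if applying $\ep$ to any one of its $n$ outputs gives $0$. The normalized elements form a subcomplex $X_n$ of $(\E(n),\partial)$, with $X_0=V$. Put $X=\prod_{n\ge0}X_n$ and $J=\prod_{n\ge1}X_n$.

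\begin{lemma}\label{normal}
\begin{enumerate}
\item If $F$ and $G$ are normalized, then so are $F\circ_iG$, $(F\ot G)\delta_2$ and $[\delta_2,F]$. So also is $\wt\delta_2\delta_2$.
\item For $n\ge1$, the formula
\[
hF=(-1)^{|F|}(\varphi\ot1^{\ot n-1})(1\ot F)\delta_2
\]
defines a map $h:X_n\to X_n$ with $\partial h+h\partial=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) In the first two expressions, each output is an output of $F$ or of $G$. For $F$ of arity $n$,
\[
[\delta_2,F]=-(-1)^{|F|}(1\ot F)\delta_2+\sum_{i=1}^n(1^{\ot i-1}\ot\delta_2\ot1^{\ot n-i})F-(-1)^{|F|}(F\ot1)\delta_2 .
\]
Number these terms from $0$ to $n+1$. Applying $\ep$ in position $l$ kills all terms except those numbered $l-1$ and $l$. By \eqref{shifted} it turns these two into $-F$ and $F$. Similarly, applying $\ep$ in any of the three positions of $(\delta_2\ot1+1\ot\delta_2)\delta_2$ gives $\delta_2-\delta_2$.

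(2) The map $hF$ is normalized because $F$ is and $\ep\varphi=0$. In the differential of $hF$, the term coming from $1\ot\ep$ vanishes because $F$ is normalized. So
\[
\partial(hF)=(-1)^{|F|}(\ep\ot F)\delta_2+(-1)^{|F|}(\varphi\ot1^{\ot n-1})(1\ot\partial F)\delta_2=F-h\partial F.\qedhere
\]
\end{proof}

The existence of some $A_\infty$-coalgebra structure on $P$ was proved in \cite{LVdB,NVW}. The map $h$ provides a formula for a strictly counital one.

\begin{proposition}\label{delta}
For $n\ge3$, define recursively
\[
R_n=\sum_{\substack{a+b=n+1\\a,b\ge2}}\wt\delta_a\delta_b,\qquad\delta_n=-hR_n .
\]
Then $\delta=\sum_{n\ge1}\delta_n$ satisfies $\delta\{\delta\}=0$, and $X$ is a brace subalgebra of $\prod_n\E(n)$.
\end{proposition}
\begin{proof}
We have $R_3=\wt\delta_2\delta_2$. For $n>3$, the element $R_n$ is $[\delta_2,\delta_{n-1}]$ plus composites of maps $\delta_a$ with $a\ge3$. By Lemma~\ref{normal} and induction, $R_n$ and $\delta_n$ are normalized.

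Put $\eta=\delta_1+\dots+\delta_{n-1}$, and assume that $\wt\eta\eta$ vanishes in arities less than $n$. Its component of arity $n$ is $R_n$. The derivation $\wt\eta^{\,2}$ commutes with $\wt\eta$, and in arity $n$ this says that $\partial R_n=0$. Hence $\partial\delta_n+R_n=0$, which is the component of arity $n$ of the equation $\delta\{\delta\}=0$. The last assertion follows from Lemma~\ref{normal}(1).
\end{proof}

The differential of $X$ is $D=\partial+D'$, where $D'=\sum_{n\ge2}[\delta_n,-]$ raises the arity. So the projection $\pi:X\to V$ is a chain map with kernel $J$. By Lemma~\ref{perturb}, $J$ is contracted by
\[
H=\sum_{a\ge0}(-hD')^ah .
\]
For $g\in V$, put
\[
\psi_g=\varphi(1\ot g\ot1)(\delta_2\ot1)\delta_2\in X_1,\qquad\iota g=g+\psi_g-H\omega(g),
\]
where $\omega(g)$ is the part of $D'(g+\psi_g)$ of arity at least $2$. When $g$ is a cocycle, $\psi_g$ is, up to sign, a homotopy lifting in the sense of \cite{V}.

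\begin{proposition}\label{contraction}
The map $\iota:V\to X$ is a chain map with $\pi\iota=1$. If we extend $H$ to $X=\iota V\oplus J$ by $H\iota=0$, then $DH+HD=1-\iota\pi$. For all $f,g\in V$,
\[
f\psi_g=f\circ_\phi g\qquad\text{and}\qquad\pi[\iota f,\iota g]=[f,g]_\phi .
\]
\end{proposition}
\begin{proof}
By \eqref{shifted},
\begin{align*}
\partial\psi_g-\psi_{\partial g}&=\big(\ep\ot g\ot1+(-1)^{|g|}1\ot g\ot\ep\big)(\delta_2\ot1)\delta_2\\
&=(-1)^{|g|}(g\ot1+1\ot g)\delta_2=-[\delta_2,g].
\end{align*}
Thus $D(g+\psi_g)=\partial g+\psi_{\partial g}+\omega(g)$. Applying $D$ again gives $D\omega(g)=-\omega(\partial g)$. Therefore
\[
D\iota g=\partial g+\psi_{\partial g}+HD\omega(g)=\iota\partial g .
\]
Clearly $\pi\iota=1$, and the statement about $H$ follows.

We have $(\delta_2\ot1)\delta_2=s^{\ot3}(\Delta\ot1)\Delta s^{-1}$. In cancelling the shifts in $\psi_g$, the sign $(-1)^{|g|}$ arises twice. Hence $\psi_g=s\phi(1\ot gs\ot1)(\Delta\ot1)\Delta s^{-1}$, so $f\psi_g=f\circ_\phi g$. Finally $(\iota g)_1=\psi_g$, whence $\pi[\iota f,\iota g]=f\psi_g-(-1)^{|f||g|}g\psi_f$.
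\end{proof}

\subsection{Comparison with the Hochschild complex}

We compare $X$ with $C(A)$ through the one-sided dual of $P$. For ordinary corings, the analogous passage to the dual ring is studied by Lindell \cite{L}. Comparing two Hochschild complexes by restriction from a third is an idea of Keller \cite{Ke}.

Let $W$ be the complex of right $A$-linear maps $P\to A$. It is a complex of bimodules, with $(awb)(x)=aw(bx)$. Define $j:A[1]\to W$ by $j(a)=-a\ep$. By (R2), $W$ is the direct sum of $jA$ and a complex that is contractible over $k$. For $F\in\E(n)$ and $w_i\in W$, put
\[
\Phi(F)(w_1,\dots,w_n)=-(-1)^{|F|\sum|w_i|}\,w_1(w_2\ot1)\cdots(w_n\ot1^{\ot n-1})F\in W .
\]
Thus $w_n$ is applied to the leftmost output of $F$, and $w_1$ to the rightmost. For $n=0$ the formula reads $\Phi(f)=-f$.

\begin{lemma}\label{dual}
The map $\Phi$ is a morphism from $\E$ to the endomorphism operad of $W$ over $k$. If $F$ is normalized, then $\Phi(F)$ vanishes whenever one of its arguments lies in $jA$. Moreover $\Phi(\delta_1)=\partial$, and
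\begin{equation}\label{action}
\Phi(\delta_2)(ja,w)=aw,\qquad\Phi(\delta_2)(w,ja)=-(-1)^{|w|}wa .
\end{equation}
\end{lemma}
\begin{proof}
Let $F\in\E(n)$ and $G\in\E(q)$. Evaluate $\Phi(F)\circ_i\Phi(G)$ on $w_1,\dots,w_{n+q-1}$. Since $G$ is a bimodule map, it can be moved past the $w_l$ with $l\ge i+q$, at the cost of a Koszul sign. The result is
\[
(-1)^{|F||G|+(|F|+|G|)\sum|w_l|}\,w_1(w_2\ot1)\cdots(w_{n+q-1}\ot1^{\ot n+q-2})(1^{\ot n-i}\ot G\ot1^{\ot i-1})F .
\]
This is the value of $\Phi(F\circ_iG)$. Also $\Phi(-1_P)=1_W$.

If an argument is $ja$, then the composite defining $\Phi(F)$ factors through $\ep$ applied to one output of $F$. This proves the second assertion. The formula $\Phi(\delta_1)=\partial$ is immediate. Finally, \eqref{action} follows from \eqref{shifted} and the identity $\ep(w\ot1)=(-1)^{|w|}w(1\ot\ep)$.
\end{proof}

Let $C(W)$ be the brace algebra (B1) of the endomorphism operad of $W$, with the element $\Phi(\delta)$. Then $\Phi:X\to C(W)$ is a morphism of brace algebras. Let $C'\subset C(W)$ consist of the cochains that take values in $jA$ whenever all their arguments lie in $jA$. This condition defines a suboperad. By Lemma~\ref{dual}, $\Phi(\delta)$ lies in $C'$ and restricts to the multiplication of $A$. So $C'$ is a brace subalgebra, and restriction is a morphism $C'\to C(A)$.

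\begin{proposition}\label{compare}
The morphisms of brace algebras
\[
X\xrightarrow{\ \Phi\ }C(W)\longleftarrow C'\longrightarrow C(A)
\]
are quasi-isomorphisms. Together with $\iota$, they induce the canonical identification of the cohomology of $V$ with $\HH(A)[1]$.
\end{proposition}
\begin{proof}
Restricting all arguments along $j$ gives a surjection
\[
\rho:C(W)\to C(A,W):=\prod_{r\ge0}\Hom_k(A[1]^{\ot_kr},W).
\]
A map $c$ from $A^{\ot_kr}$ to the right linear maps $K_t\to A$ has degree $r+t-1$. It is the same thing as a bimodule map $B_r\ot K_t\to A$. Thus $C(A,W)=\Hom_{A^e}(B\ot K,A)[1]$.

Suppose $c$ is the restriction of a cochain $\hat c$. By Lemma~\ref{dual}, only $\delta_1$ and $\delta_2$ contribute to $\rho D\hat c$. The contribution of $\delta_1$ is $(-1)^{t-1}c(\cdots)d_K$. By \eqref{action}, the value on $(a_1,\dots,a_{r+1})$ of the contribution of $\delta_2$ is
\[
(-1)^{|c|}\Big(a_1c(a_2,\dots)+\sum_{i=1}^r(-1)^ic(\dots,a_ia_{i+1},\dots)+(-1)^{r+1}c(\dots,a_r)a_{r+1}\Big).
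\]
The sum of the two is $(-1)^{|c|}c\,d_{B\ot K}$. So $\rho$ is a chain map.

The kernel of $\rho$ is the product over $r$ of the complexes $\Hom_k(W^{\ot_kr}/(jA)^{\ot_kr},W)$. Each is contractible for $\partial$, and the rest of $D$ raises $r$. By Lemma~\ref{perturb} the kernel is acyclic, so $\rho$ is a quasi-isomorphism. The restriction $C'\to C(A)$ is surjective with the same kernel, so it too is a quasi-isomorphism.

Let $j_*:C(A)\to C(A,W)$ be composition with $j$. Using Lemma~\ref{dual}, we find
\[
\rho\Phi=-(\mu_B\ot1)^*\pi,\qquad j_*=-(1\ot\mu)^* .
\]
The maps $\mu_B\ot1:B\ot K\to K$ and $1\ot\mu:B\ot K\to B$ are maps of resolutions over $A$, and hence homotopy equivalences. Since $\pi$ is a quasi-isomorphism, so is $\Phi$. On $C'$, the map $\rho$ is restriction to $C(A)$ followed by $j_*$. So the inclusion of $C'$ is a quasi-isomorphism as well. The two displayed formulas also give the last assertion.
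\end{proof}

\subsection{Higher $\phi$-brackets on $\Hom_{A^e}(K,A)$}

\begin{definition}\label{higher}
The \emph{$\phi$-operations} on $V$ are obtained by applying Lemma~\ref{transfer}, with $\C=\Br M$, to the brace algebra $X$ and the maps $\iota,\pi,H$ of Proposition~\ref{contraction}. The \emph{higher $\phi$-brackets} $\ell_n$ are the operations of the underlying $L_\infty$-algebra.
\end{definition}

Concretely, a $\phi$-operation is read from a tree. Its vertices carry brace operations of $X$, its leaves carry $\iota$, its inner edges carry $H$, and its root carries $\pi$. For the brackets, the recursion is $I_1=\iota$ and
\[
Z_n(f_1,\dots,f_n)=\sum\pm\big[I_{|S|}(f_S),I_{|S'|}(f_{S'})\big],\qquad\ell_n=\pi Z_n,\qquad I_n=-HZ_n .
\]
The sum is over the unordered partitions of $\{1,\dots,n\}$ into two nonempty sets $S,S'$, with the usual signs for $L_\infty$-algebras.

\begin{theorem}\label{main}
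Let $k$ be a commutative ring, $A$ a $k$-algebra, and $K$ a resolution of $A$. Maps $\Delta$ and $\phi$ satisfying \eqref{data} exist. For any such maps, the $\phi$-operations make $V=\Hom_{A^e}(K,A)[1]$ an $E_2$-algebra with the following properties.
\begin{enumerate}
\item Each operation on $n\ge2$ cochains $f_1,\dots,f_n$ is a finite signed sum of composites of $\Delta$, $\phi$ and the $f_i$, tensored with identity maps. The formulas do not depend on $k$, $A$ or $K$.
\item The bracket $\ell_2$ equals $[\ ,\ ]_\phi$ on all cochains.
\item There are quasi-isomorphisms of $E_2$-algebras
\[
V\overset{I}{\rightsquigarrow}X\longrightarrow C(W)\longleftarrow C'\longrightarrow C(A),
\]
of which the first is an $\infty$-morphism and the others are strict. They induce the canonical identification on cohomology. In particular, $(V,\partial,\ell_2,\ell_3,\dots)$ is quasi-isomorphic to Gerstenhaber's dg Lie algebra as an $L_\infty$-algebra.
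\item If $K=B$, with the standard $\Delta$ and $\phi$ of \cite[Section 2]{NW}, then $\ell_2$ is Gerstenhaber's bracket and $\ell_n=0$ for $n\ge3$.
\end{enumerate}
\end{theorem}
\begin{proof}
The maps exist by Lemma~\ref{exist}, and Lemma~\ref{transfer} gives the $E_2$-structure and $I$. Parts (2) and (3) follow from Propositions~\ref{contraction} and~\ref{compare}.

For (1), note that $h$, $\psi$ and the $\delta_n$ with $n\ge2$ are given by finite formulas in $\delta_2$ and $\varphi$. The component of arity $q$ of $F\{G_1,\dots,G_r\}$ involves only components of arity at most $q+r$. The map $D'$ raises the arity, so only finitely many terms of $H$ contribute in each arity. Thus every component of $\iota g$, of $HF$, and of a brace operation is a finite formula of the stated kind in finitely many components of its inputs. Hence so is the value of each tree.

In (4), $\Delta$ is coassociative, so $\delta_n=0$ for $n\ge3$. The map $\psi_g$ is the bimodule extension to $P$ of the coderivation of $T(A[1])$ determined by $g$. It follows that $[\delta_2,\psi_g]=0$ and $[\psi_f,\psi_g]=\psi_{[f,g]}$. So $\iota g=g+\psi_g$, and $\iota$ preserves brackets, as was also observed in \cite{LVdB}. Since $H\iota=0$, we get $I_2=0$. By induction, $Z_n=0$ for all $n\ge3$.
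\end{proof}

For example, the first higher bracket is
\[
\ell_3(f_1,f_2,f_3)=\sum_{\text{cyclic}}\pm f_3\,\varphi\big(1\ot\kappa(f_1,f_2)\big)\delta_2,
\]
where
\[
\kappa(f,g)=[\psi_f,\psi_g]-\psi_{[f,g]_\phi}+[f,\chi_g]+[\chi_f,g],\qquad\chi_g=(\iota g)_2=-h\big([\delta_2,\psi_g]+[\delta_3,g]\big).
\]

\begin{corollary}\label{power}
Suppose $pk=0$ for a prime $p$. Let $f$ be a cocycle on $K_n$, with $n$ odd if $p>2$, and put $F=\iota f$. The restricted $p$th power of the class of $f$ in $\HH(A)$ is represented by $\pi(\wt F^{\,p-1}F)$. For $p=2$ this is $f\circ_\phi f$, and for $p=3$ it is
\[
(f\circ_\phi f)\circ_\phi f+2(f\ot f)\chi_f .
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{ppower} and Proposition~\ref{compare}, the power can be computed in $X$. There $F^{[p]}=(-1)^{p-1}\wt F^{\,p-1}F=\wt F^{\,p-1}F$. The two special cases are obtained by taking components of arity $0$.
\end{proof}

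\section{Recovering deformations in any characteristic}\label{sec:def}

In this section $k$ is a field. Let $R$ be a finite dimensional commutative local $k$-algebra, with maximal ideal $\m$ and residue field $k$. In positive characteristic an $L_\infty$-structure does not by itself define a Maurer--Cartan equation, so we use the braces.

\subsection{Gauge equivalence}

Let $Y$ be a brace algebra. We compute in the dg bialgebra $TY\ot_kR$, whose coproduct we write as $\nabla$. A \emph{Maurer--Cartan element} is an element $\xi\in Y^1\ot_k\m$ with $D\xi+\xi^2=0$; here $\xi^2=\xi\{\xi\}$. For $u\in Y^0\ot_k\m$, put
\[
\gamma(u)=1+u+u|u+u|u|u+\cdots .
\]
These are the grouplike elements of degree $0$ that are congruent to $1$ modulo $\m$. They form a group, which acts on Maurer--Cartan elements by $\xi\mapsto\gamma\xi\gamma^{-1}-(d\gamma)\gamma^{-1}$. The orbits are the \emph{gauge classes}. If $u\in Y^0\ot_k\m^a$, then $\gamma(u)$ sends $\xi$ to $\xi-Du$ modulo $\m^{a+1}$.

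For $Y=C(A)$, the element $\xi$ is Maurer--Cartan exactly when $m+\xi$ is associative. Applying $\pr$ to the equation $d\gamma+\xi'\gamma-\gamma\xi=0$ shows that $\gamma(u)$ sends $\xi$ to $\xi'$ exactly when $1+u$ is an isomorphism from $m+\xi$ to $m+\xi'$. So the gauge classes of $C(A)$ are the equivalence classes of deformations of $A$ over $R$.

The next lemma is a version of the Goldman--Millson theorem \cite{GM}. See \cite{MR,Ve} for related versions in positive characteristic.

\begin{lemma}\label{GM}
A quasi-isomorphism $\theta:Y\to Y'$ of brace algebras induces a bijection on gauge classes.
\end{lemma}
\begin{proof}
We use inductions on $a\ge1$, in which congruences are modulo $\m^{a+1}$. The cone of $\theta$ is acyclic, which gives the following.
\begin{itemize}
\item[$(*)$] If $c\in Y\ot_k\m^a$ and $y\in Y'\ot_k\m^a$ satisfy $Dc\equiv0$ and $\theta c\equiv Dy$, then $c\equiv Dx$ and $y\equiv\theta x+Dv$ for some $x\in Y\ot_k\m^a$ and $v\in Y'\ot_k\m^a$.
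\end{itemize}

For surjectivity, let $\eta$ be a Maurer--Cartan element of $Y'$. Suppose we have $\xi\in Y^1\ot_k\m$ such that $c=D\xi+\xi^2$ and $y=\theta\xi-\eta$ have coefficients in $\m^a$. For $a=1$ we can take $\xi=0$. Then $Dc=[c,\xi]\equiv0$ and $\theta c\equiv Dy$. Choose $x,v$ by $(*)$, replace $\xi$ by $\xi-x$, and act on $\eta$ by $\gamma(-v)$. This raises $a$ by one.

For injectivity, let $\xi,\xi'$ be Maurer--Cartan elements of $Y$. The formula $d'z=dz+\xi'z-(-1)^{|z|}z\xi$ defines a coderivation of square zero on $TY\ot_kR$. Define $d'$ on $TY'\ot_kR$ in the same way from $\theta\xi$ and $\theta\xi'$. Assume that $d'\gamma(u)=0$ for some $u\in Y'^0\ot_k\m$. We must find $w\in Y^0\ot_k\m$ with $d'\gamma(w)=0$.

We first claim that for every $v\in Y'^{-1}\ot_k\m^a$ there is $u'\equiv u+Dv$ with $d'\gamma(u')=0$. Solve the equations
\[
u'=u+\pr d'\zeta,\qquad\zeta=\gamma(u)|v|\gamma(u')
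\]
by iteration, and put $z=\gamma(u')-\gamma(u)-d'\zeta$. Then $\pr z=0$ and $d'z=d'\gamma(u')$. From $\nabla\zeta=\gamma(u)\ot_R\zeta+\zeta\ot_R\gamma(u')$ we obtain
\[
\nabla z=\gamma(u)\ot_Rz+z\ot_R\gamma(u')+\zeta\ot_Rd'z .
\]
If $z$ vanishes modulo $\m^b$, then it is primitive modulo $\m^{b+1}$, and so vanishes modulo $\m^{b+1}$ because $\pr z=0$. Hence $z=0$, which proves the claim.

Now suppose that $c=\pr d'\gamma(w)$ and $y=\theta w-u$ have coefficients in $\m^a$. For $a=1$ we can take $w=0$. We have $d'\gamma(w)=\gamma(w)|c|\gamma(w)\equiv c$, so $Dc\equiv0$. Also $\theta c=\pr d'(\gamma(\theta w)-\gamma(u))\equiv Dy$. Choose $x,v$ by $(*)$, and replace $w$ by $w-x$ and $u$ by $u'$. This raises $a$ by one. Eventually $c=0$, and then $d'\gamma(w)=0$.
\end{proof}

\subsection{The Maurer--Cartan equation on $K$}

For $f\in\Hom_{A^e}(K_2,A)\ot_k\m$, let $\xi=\xi(f)\in X^1\ot_k\m$ be the unique solution of
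\[
\xi=\iota f-H(\xi^2),
\]
found by iteration. Then $\pi\xi=f$. Put
\[
Q(f)=\partial f+f\xi_1=-fd+f\circ_\phi f+\cdots\ \in\Hom_{A^e}(K_3,A)\ot_k\m .
\]
The terms of degree at least $2$ in $f$ are universal composites of $\Delta$, $\phi$ and $f$, with integer coefficients.

\begin{theorem}\label{deform}
The element $\xi(f)$ is Maurer--Cartan if and only if $Q(f)=0$, and every gauge class of $X$ contains such an element. Hence the equivalence classes of deformations of $A$ over $R$ correspond bijectively to the solutions of $Q(f)=0$, where $f$ and $f'$ are identified if $\xi(f)$ and $\xi(f')$ are gauge equivalent in $X$.
\end{theorem}
\begin{proof}
Put $\Theta=D\xi+\xi^2$, so that $\pi\Theta=Q(f)$. Since $D(\xi^2)=[\Theta,\xi]$, Proposition~\ref{contraction} gives
\begin{equation}\label{curv}
\Theta=\iota\partial f+\iota\pi(\xi^2)+HD(\xi^2)=\iota Q(f)+H[\Theta,\xi].
\end{equation}
As $\m$ is nilpotent, $Q(f)=0$ implies $\Theta=0$. The converse is clear.

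Let $\eta$ be a Maurer--Cartan element of $X$. Put $f=\pi\eta$ and $z=\eta-\xi(f)$, so that $\pi z=0$. Suppose $z$ has coefficients in $\m^a$, which is true for $a=1$. Modulo $\m^{a+1}$ we have $\Theta\equiv-Dz$, and so $Q(f)\equiv0$. By \eqref{curv}, $Dz\equiv0$, and therefore $z\equiv DHz$. Acting by $\gamma(Hz)$ makes $\eta$ congruent to $\xi(f)$ and does not change $f$ modulo $\m^{a+1}$. This raises $a$ by one, so eventually $\eta=\xi(f)$. The final statement follows from Proposition~\ref{compare} and Lemma~\ref{GM}.
\end{proof}

\section{Recovering restricted powers for a polynomial ring}\label{sec:poly}

Let $k$ be a field of characteristic $3$ and let $A=k[x]$. The Koszul resolution has free generators $e_0,e_1$ with $de_1=xe_0-e_0x$. In $K^{\ot n}$, write $x_0,\dots,x_n$ for multiplication by $x$ in the successive positions, from left to right. For $a\in A$, let $a[x_0,x_1]$ and $a[x_0,x_1,x_2]$ denote divided differences. We may take
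\[
\Delta e_0=e_0\ot e_0,\qquad\Delta e_1=e_1\ot e_0+e_0\ot e_1,\qquad\phi(e_0\ot ae_0)=a[x_0,x_1]e_1,
\]
with $\phi=0$ in all other degrees. Here $\Delta$ is coassociative, so $\delta_3=0$.

Let $f$ be the cocycle with $f(e_1)=a$, which corresponds to the derivation $a\,d/dx$. We omit the shifts from the notation. Then $\psi_f(e_0)=0$ and $\psi_f(e_1)=a[x_0,x_1]e_1$. The map $[\delta_2,\psi_f]$ kills $e_0$ and sends $e_1$ to
\[
\big(a[x_0,x_2]-a[x_0,x_1]\big)e_1\ot e_0+\big(a[x_0,x_2]-a[x_1,x_2]\big)e_0\ot e_1=d\big(a[x_0,x_1,x_2]\,e_1\ot e_1\big).
\]
Now $\chi_f(e_0)=0$ and $\partial\chi_f=-[\delta_2,\psi_f]$, and $d$ is injective on $K_1\ot K_1$. So $\chi_f(e_1)=-a[x_0,x_1,x_2]\,e_1\ot e_1$. By the Koszul rule, $(f\ot f)(e_1\ot e_1)=-a^2$. Corollary~\ref{power} therefore gives
\[
f^{[3]}(e_1)=a(a')^2+2a^2a[x,x,x]=a(a')^2+a^2a'' .
\]
This is the value at $x$ of $(a\,d/dx)^3$, as it should be. The iterated product $(f\circ_\phi f)\circ_\phi f$ accounts only for the first summand, so the correction term is needed.

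\begin{remark}
Section 3.4 of \cite{NW} raises the question of what happens when $(\Delta\ot1)\Delta$ is replaced by another chain map. The resulting bracket can be well defined on cohomology and still differ from Gerstenhaber's. Take the Koszul resolution of $k[x,y]$ over any field, with generators $e_0,e_x,e_y,e_{xy}$, so that $V$ has zero differential. Let $u(e_x)=e_0\ot e_x\ot e_y$, with $u=0$ on the other generators. Adding $\partial u$ to $(\Delta\ot1)\Delta$ changes $f\circ_\phi g$ by $\pm f(\mu\ot g\ot1-1\ot g\ot\mu)u$. The bracket of $\partial/\partial x$ and $\partial/\partial y$ then becomes $\pm\partial/\partial x$.
\end{remark}

\section{Necessity of higher brackets for Koszul algebras}\label{sec:sharp}

In this section $k$ is a field of characteristic $0$, and $n\ge3$. Consider the quiver with vertices $*$, $0,\dots,n-1$ and $0',\dots,(n-1)'$, and with arrows
\begin{gather*}
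a:0\to *,\qquad b:*\to n-1,\qquad c_i:i\to i'\quad(0\le i<n),\\
x_i:i-1\to i,\qquad y_i:(i-1)'\to i'\quad(1\le i<n).
\end{gather*}
Paths are composed from left to right. Let $A_n$ be the path algebra modulo the relations
\[
ab=0,\qquad bc_{n-1}=0,\qquad x_ic_i=0\quad(1\le i<n).
\]
This algebra is finite dimensional, and it is Koszul because its relations are quadratic monomials. Let $K$ be its Koszul resolution \cite{Ba}. The bimodules $K_1$, $K_2$ and $K_3$ are generated by the arrows, the relations, and the single overlap $abc_{n-1}$, respectively.

\begin{proposition}
Every $L_\infty$-structure on the complex $V=\Hom_{A_n^e}(K,A_n)[1]$ that is quasi-isomorphic to $C(A_n)$ has a nonzero $n$-ary bracket. In particular, this complex has no dg Lie structure, and no brace algebra structure, quasi-isomorphic to that of $C(A_n)$.
\end{proposition}
\begin{proof}
We compute in two ways the least $r$ such that some deformation over $k[\tau]/(\tau^2)$ fails to extend to $k[\tau]/(\tau^{r+1})$.

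The first computation uses reduction systems, as in \cite{BW}. The only nonzero paths parallel to $ab$ and to $x_ic_i$ are $x_1\cdots x_{n-1}$ and $c_{i-1}y_i$, respectively. No nonzero path is parallel to $bc_{n-1}$. Given a deformation over $R$, lift the vertex idempotents and the arrows. The lifts of the nonzero paths form an $R$-basis, so
\[
ab=t_0x_1\cdots x_{n-1},\qquad bc_{n-1}=0,\qquad x_ic_i=t_ic_{i-1}y_i
\]
for some $t_i\in\m$. Then
\[
0=a(bc_{n-1})=(ab)c_{n-1}=t_0t_1\cdots t_{n-1}\,c_0y_1\cdots y_{n-1},
\]
so $t_0\cdots t_{n-1}=0$. Conversely, if this product vanishes, then the only ambiguity $abc_{n-1}$ is resolvable. The reductions terminate, since they lower the weight in which $a$ counts $n$, each $x_i$ counts $1$, and the other arrows count $0$. By the diamond lemma \cite{Be}, the relations define a deformation. It follows that every first order deformation extends to $k[\tau]/(\tau^n)$. The one with all $t_i=\tau$ does not extend to $k[\tau]/(\tau^{n+1})$, since any extension would have $t_0\cdots t_{n-1}=\tau^n$. Thus $r=n$.

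For the second computation, we note that $\partial$ vanishes on $V^0$ and $V^1$. Indeed, each arrow is the only path between its endpoints. So a cochain on $K_1$ rescales the arrows, and is a cocycle because the relations are monomials. For a cochain $f$ on $K_2$, we have
\[
fd(abc_{n-1})=af(bc_{n-1})-f(ab)c_{n-1}=0,
\]
because $f(bc_{n-1})=0$ and $x_{n-1}c_{n-1}=0$.

In characteristic $0$, quasi-isomorphic $L_\infty$-algebras have isomorphic functors of Maurer--Cartan elements modulo gauge equivalence \cite[Section 4]{Ko}. So an $L_\infty$-structure $(\ell'_q)$ as in the statement governs the deformations of $A_n$. Its first order deformations are the elements of $V^1$. Let $q\ge2$ be least such that $\ell'_q$ is nonzero on $V^1$; there is such a $q$ because some deformation is obstructed. On $\tau f_1+\tau^2f_2+\cdots$, the Maurer--Cartan expression is
\[
\pm\frac{\tau^q}{q!}\,\ell'_q(f_1,\dots,f_1)+O(\tau^{q+1}).
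\]
Since $\ell'_q$ is symmetric on $V^1$, the leading coefficient is nonzero for some $f_1$. Hence $r=q$, and so $q=n$.
\end{proof}

Thus each of the universal brackets $\ell_n$ of Theorem~\ref{main} is nonzero for some Koszul algebra, and no other choice of formulas could make it vanish identically.

\end{document}
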